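\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{longtable}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\title[Difference tables and the polynomial Collatz map]{Difference tables and pre-periods of the polynomial Collatz map over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The Collatz map sends an even integer $m$ to $m/2$ and an odd integer $m$ to $3m+1$. It is conjectured that the orbit of every positive integer reaches $1$, but it is not even known that every such orbit is eventually periodic.

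Matthews and Leigh \cite{ML} studied maps of this kind on polynomials over a finite field $\FF_q$ of characteristic $p$. The closest analogue of the Collatz map is
\[
T:\FF_q[x]\to\FF_q[x],\qquad
T(f)=\begin{cases} f/x & \text{if } f(0)=0,\\ (x+1)f-f(0) & \text{if } f(0)\ne 0.\end{cases}
\]
For $q=2$, Hicks, Mullen, Yucas and Zavislak \cite{HMYZ} proved that a nonzero polynomial of degree $n$ reaches $1$ in at most $n^2+2n$ steps. Behajaina and Paran \cite{BP} showed that all orbits are eventually periodic over any coefficient ring of positive characteristic. One may therefore ask how long an orbit can take to enter its cycle. Let $\tau(f)$ be the \emph{pre-period} of $f$, the least $k\ge0$ for which $T^k(f)$ is periodic, and put
\[
\tau_q(n)=\max\{\tau(f) : f\in\FF_q[x],\ \deg f\le n\}.
\]
A short argument gives $\tau_q(n)=O(n^2)$ for every $q$.

Over $\FF_2$ the quadratic bound is not the truth. Alon, Behajaina and Paran \cite{ABP} improved it to $\tau_2(n)=O(n^{3/2})$, and Inselmann \cite{In} showed that the average stopping time is linear in $n$. This leaves the problem of finding the order of $\tau_q(n)$ over the other finite fields, and in particular of deciding whether it is always subquadratic. To our knowledge the order has not been determined for any $q$.

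In this paper we solve the problem for all non-prime fields other than $\FF_4$, and we give a lower bound for every $q\ge3$. We prove:

(1) If $q$ is not prime and $q\ne4$, then $\tau_q(n)$ has exact order $n^2$ (Theorem \ref{main1}).

(2) If $q\geq 3$, then $\tau_q(n)\gg n^{1+\log_p h_p}$, where $h_p=1+\frac12+\cdots+\frac1p$ (Theorem \ref{main2}).

For $q=3,4,5$ the exponent in (2) exceeds $1.55$, $1.58$, $1.51$ respectively. Thus the bound $O(n^{3/2})$ fails over every non-prime finite field, and also over $\FF_3$ and $\FF_5$. We do not determine the exact order when $q$ is prime or $q=4$, and we prove nothing new for $q=2$.

Our method is to read an orbit as a walk in the table of successive differences of a sequence whose period is a power of $p$. Long orbits come from tables in which every row has a zero, but many rows have long stretches without one. Sequences of period prime to $p$ supply such stretches. They must be cut and joined to produce a $p$-power period, and each join disturbs a triangular part of the table. For (1) we place the joins of different $\FF_p$-coordinates far apart, so that the undisturbed coordinates keep the entries nonzero. For (2) the walk has to pass the disturbances, and we count how many it passes by a Frobenius descent on the base $p$ digits of the row index.

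Section \ref{prelim} fixes notation and translates orbits into walks. In Section \ref{tables} we compute the periodic tables that serve as building blocks. The quadratic lower bound is proved in Section \ref{nonprime}, and the remaining fields are treated in Section \ref{remaining}.

\section{Preliminaries for the polynomial Collatz map}\label{prelim}
\subsection{Notation}
The following symbols are used throughout.
\begin{longtable}{p{0.4truein}@{\hspace{2pt}$=$\hspace{4pt}}p{4truein}}
$\FF_q$ & a finite field with $q=p^e$ elements.\\
$D$ & the operator $f\mapsto (f-f(0))/x$ on $\FF_q[x]$.\\
$E$ & the shift on sequences $c:\ZZ\to\FF_q$, given by $Ec(t)=c(t+1)$.\\
$\Delta$ & $E-1$, the difference operator.\\
$h_p$ & $\sum_{d=1}^p 1/d$, a real number.
\end{longtable}
Intervals are intervals of integers, and implied constants depend only on $q$. A periodic sequence is displayed by listing one period, starting at $t=0$.

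\subsection{Polynomials and difference tables}
We call $\Delta^jc$ \emph{row $j$} of the sequence $c$. Its value at $t$ depends only on the restriction of $c$ to $[t,t+j]$. If $M$ is a power of $p$, then
\begin{equation}\label{frob}
\Delta^M=E^M-1.
\end{equation}
To $f=\sum f_ix^i\in \FF_q[x]$ we attach the Newton series
\[
c_f(t)=\sum_i f_i\binom{t}{i}\qquad (t\in\ZZ).
\]
Pascal's rule gives $c_{Df}=\Delta c_f$, and hence $f_i=\Delta^ic_f(0)$. Let $N$ be a power of $p$. If $\deg f<N$, then $c_f$ is $N$-periodic by (\ref{frob}). Comparing dimensions, we see that $f\mapsto c_f$ is a bijection from the polynomials of degree less than $N$ onto the $N$-periodic sequences.

\begin{definition}\label{walk}
Let $c$ be a sequence and let $t_{-1}\in\ZZ$. The \emph{walk} of $c$ from $t_{-1}$ is given by
\[
t_j=\min\{t\ge t_{j-1} : \Delta^jc(t)=0\}\qquad (j\ge0),
\]
with $t_j=\infty$ if there is no such $t$. Thus the walk enters row $j$ at $t_{j-1}$, moves right until it meets a zero, and then drops to the next row.
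\end{definition}

\begin{lemma}\label{dictionary}
Let $(t_j)$ be the walk of $c_f$ from $0$. If $t_j<\infty$, then $\tau(f)\ge t_j$.
\end{lemma}
\begin{proof}
For $i,t\ge0$ put $f_{i,t}=(1+D)^tD^if$. The Newton series of this polynomial is $E^t\Delta^ic_f$, so its constant term is $\Delta^ic_f(t)$. If the constant term is zero, then $T(f_{i,t})=f_{i+1,t}$. Otherwise $T(f_{i,t})$ is divisible by $x$ and $T^2(f_{i,t})=f_{i,t+1}$. So the orbit of $f$ follows the walk, using two steps for a move to the right and one step for a drop.

We may assume $t_j>0$. Let $i$ be least with $t_i=t_j$. Then
\[
g=f_{i,t_j-1}=T^{i+2t_j-2}(f)
\]
has nonzero constant term. Every later member of the orbit with nonzero constant term is some $f_{i',t}$ with $i'>i$, and has degree $\deg f-i'<\deg g$. Hence $g$ is not periodic, and $\tau(f)\ge 2t_j-1\ge t_j$.
\end{proof}

The next bound is a quantitative form of the eventual periodicity proved in \cite{HMYZ, BP}. We claim no novelty for it.

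\begin{proposition}\label{upper}
For $n\ge1$ we have $\tau_q(n)\le 2pn(n+1)$.
\end{proposition}
\begin{proof}
Let $\deg f\le n$, and let $N$ be the power of $p$ with $n<N\le pn$. Suppose that the walk of $c_f$ from $0$ reaches row $j$. If this row has no zero, then $f_{j,t_{j-1}}=f_{j,t_{j-1}+N}$ is periodic. If it has a zero, then $t_j-t_{j-1}<N$, and the orbit reaches row $j+1$ in fewer than $2N$ further steps. Finally $f_{n+1,t}=0$ is a fixed point.
\end{proof}

\section{Investigation into periodic difference tables}\label{tables}
We need periodic sequences for which some rows have zeros and others do not. A sequence without zeros is called \emph{zero-free}.

\begin{lemma}\label{four}
Let $p$ be odd and let $\mu=(1,1,-1,-1)$, with values in $\FF_p$. If $j$ is even, then $\Delta^j\mu$ is zero-free. If $j$ is odd, then $\Delta^j\mu$ vanishes at one of any two consecutive integers.
\end{lemma}
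\begin{proof}
We have $\Delta\mu=(0,-2,0,2)$ and $\Delta^2\mu=-2E\mu$.
\end{proof}

\begin{lemma}\label{five}
Let $y_0=(0,1,1,1,1)$, with values in $\FF_2$, and put $y_k=\Delta^ky_0$. Then $y_{k+3}=E^{-1}y_k$, and the following hold.

$(a)$ If $k\equiv0\pmod 3$, then $y_k$ and $y_{k+1}$ have no common zero.

$(b)$ If $k\equiv1\pmod 3$, then $y_k,y_{k+1},y_{k+2}$ have a common zero among any five consecutive integers.
\end{lemma}
\begin{proof}
All the assertions follow from
\[
y_1=(1,0,0,0,1),\quad y_2=(1,0,0,1,0),\quad y_3=(1,0,1,1,1)=E^{-1}y_0.\qedhere
\]
\end{proof}

For the fields of Section \ref{remaining} we need a whole plane of sequences with zero-free rows.

\begin{lemma}\label{plane}
Let $q$ be an odd prime or $q=4$. There exist a power $K$ of $p$, elements $\alpha,\beta\in\FF_q\setminus\{0,1\}$, and linearly independent sequences $a,b$ with
\[
E^Ka=\alpha a,\qquad E^Kb=\beta b,
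\]
for which the following holds. Put $W=\FF_qa+\FF_qb$ and $G=K(q-1)$. Then every nonzero $w\in W$ is $G$-periodic, and among any $G$ consecutive rows of $w$ there is a zero-free one.
\end{lemma}
\begin{proof}
The two displayed equations imply that $E^G$ and $\Delta^G=(E^K-1)^{q-1}$ both act as the identity on $W$. So it suffices to choose $a,b$ such that every nonzero $w\in W$ has at least one zero-free row.

For $q=p\ge5$ take $K=1$, $a(t)=2^t$ and $b(t)=(-2)^t$. If $w=ma+m'b$ has a zero, then $m=\pm m'$. If $\Delta w=ma-3m'b$ has a zero, then $m=\pm3m'$. These two conditions together force $w=0$.

For $q=3$ take $K=3$, $a=(1,2,1,2,1,2)$ and $b=(1,1,1,2,2,2)$, so that $\alpha=\beta=-1$. Up to sign, the nonzero elements of $W$ are $a$, $b$ and $a\pm b$. The first two are zero-free, and
\[
\Delta(a+b)=(1,2,2,2,1,1),\qquad \Delta^2(a-b)=(1,1,2,2,2,1).
\]

For $q=4$ let $\omega\in\FF_4\setminus\FF_2$. Take $K=2$, $a=(1,0,\omega,0,\omega^2,0)$ and $b=E^{-1}a$, so that $\alpha=\beta=\omega$. Then $ma+m'b$ is zero-free when $mm'\ne0$. The sequences $\Delta a=(1,\omega,\omega,\omega^2,\omega^2,1)$ and $\Delta b=E^{-1}\Delta a$ are zero-free as well.
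\end{proof}

\section{Main result on non-prime fields}\label{nonprime}
We first isolate the two properties of a difference table that give a quadratic pre-period.

\begin{proposition}\label{criterion}
Let $f\in\FF_q[x]$ and $J\ge3$. Suppose that

$(i)$ each of the rows $0,1,\ldots,J-1$ of $c_f$ has a zero;

$(ii)$ for every $t\in\ZZ$ and $0\le j\le J-3$, one of the rows $j,j+1,j+2$ of $c_f$ has no zero in $[t,t+J)$.

\noindent Then $\tau(f)\ge J\lfloor J/3\rfloor$.
\end{proposition}
\begin{proof}
Let $(t_j)$ be the walk from $0$. The rows are periodic, so $t_{J-1}<\infty$ by $(i)$. The integers $t_j,t_{j+1},t_{j+2}$ are zeros of the rows $j,j+1,j+2$. By $(ii)$ they do not all lie in $[t_{j-1},t_{j-1}+J)$. Hence $t_{j+2}\ge t_{j-1}+J$ for $0\le j\le J-3$. Summing over $j=0,3,6,\ldots$ gives $t_{J-1}\ge J\lfloor J/3\rfloor$, and Lemma \ref{dictionary} applies.
\end{proof}

\begin{theorem}\label{main1}
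Suppose that $q$ is not prime and $q\ne4$. Then there is a constant $\kappa>0$, depending only on $p$, such that for all sufficiently large $n$,
\[
\kappa n^2\le\tau_q(n)\le 2pn(n+1).
\]
\end{theorem}
\begin{proof}
The upper bound is Proposition \ref{upper}. For the lower bound we construct, for suitable powers $N$ of $p$, an $N$-periodic sequence $c$ that satisfies $(i)$ and $(ii)$ with $J\geq N/8-1$.

\medskip
\noindent\textbf{Case 1: $p$ odd, $e\ge2$.}
Let $N\ge 24$ be a power of $p$. Put $Q=\lfloor N/4\rfloor$ and $J=\lfloor Q/2\rfloor$. With $\mu$ as in Lemma \ref{four}, define $N$-periodic sequences $A,B:\ZZ\to\FF_p$ by
\[
A=\begin{cases}\mu&\text{on }[0,2Q),\\ \Delta\mu&\text{on }[2Q,N),\end{cases}
\qquad
B=\begin{cases}\mu&\text{on }[Q,3Q),\\ \Delta\mu&\text{on }[3Q,N+Q).\end{cases}
\]
Choose $\theta\in\FF_q\setminus\FF_p$ and put $c=A+\theta B$. Then $\Delta^jc(t)=0$ if and only if $\Delta^jA(t)=\Delta^jB(t)=0$.

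Let $j<J$. We have $A=B=\mu$ on $[Q,2Q)$. So if $j$ is odd, row $j$ of $c$ vanishes at $Q$ or at $Q+1$. We have $A=B=\Delta\mu$ on $[3Q,4Q)$. So if $j$ is even, row $j$ of $c$ vanishes at $3Q$ or at $3Q+1$. This proves $(i)$.

The pieces of $A$ begin at the integers congruent to $0$ or $2Q$ modulo $N$, and those of $B$ at the integers congruent to $Q$ or $3Q$. Any two of these integers are at least $Q$ apart. Hence on any interval $[t,t+Q)$, one of $A,B$ agrees with a translate of $\mu$ or of $\Delta\mu$. This interval determines the rows $0,\ldots,J-1$ on $[t,t+J)$, because $2J\le Q$. By Lemma \ref{four}, either all the even or all the odd rows in this range have no zero in $[t,t+J)$. This proves $(ii)$.

\medskip
\noindent\textbf{Case 2: $p=2$, $e\ge3$.}
Let $N\ge256$ be a power of $16$, so that $N\equiv1\pmod{15}$. Put $Q=(N-1)/3$ and $J=\lfloor Q/2\rfloor$. For $i=0,1,2$, let $A_i$ be the $N$-periodic sequence that agrees on $[iQ,iQ+N)$ with the sequence $y_i$ of Lemma \ref{five}. Choose $\theta_0,\theta_1,\theta_2\in\FF_q$ linearly independent over $\FF_2$, and put
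\[
c=\theta_0A_0+\theta_1A_1+\theta_2A_2.
\]
For $k=3r+i$ with $r\ge0$ and $0\le i\le2$, write $A_k=A_i$ and $s_k=rN+iQ$. Then $s_{k+1}-s_k\ge Q$. Since $N\equiv1\pmod5$, for $t\in[s_k,s_{k+3})$ we have
\begin{equation}\label{rotate}
A_k(t)=y_i(t-rN)=y_i(t-r)=y_k(t).
\end{equation}

Let $j<J$, and choose $k\ge0$ with $k+j\equiv1\pmod3$. By (\ref{rotate}), the three coordinates of $c$ agree with $y_k,y_{k+1},y_{k+2}$ on $[s_{k+2},s_{k+3})$. As $j+5\le Q$, the coordinates of row $j$ agree with $y_{k+j},y_{k+j+1},y_{k+j+2}$ at five consecutive integers. Lemma \ref{five}$(b)$ now gives $(i)$.

After translation by a multiple of $N$, any interval $[t,t+Q)$ lies in $[s_{k+1},s_{k+3})$ for some $k\ge0$. There two coordinates of $c$ agree with $y_k$ and $y_{k+1}$. By Lemma \ref{five}$(a)$, the rows $j<J$ with $k+j\equiv0\pmod3$ have no zero in $[t,t+J)$. This proves $(ii)$.

\medskip
In both cases $c=c_f$ for the polynomial
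\[
f=\sum_{i<N}\Delta^ic(0)\,x^i,
\]
and $\tau(f)\ge J\lfloor J/3\rfloor$ by Proposition \ref{criterion}. Given a large $n$, take the largest permitted $N\le n$. Then $N>n/p$ in Case 1 and $N>n/16$ in Case 2, and the theorem follows.
\end{proof}

\begin{remark}
Only the additive group of $\FF_q$ was used, so the result can be restated for maps of Matthews--Leigh type over the prime field. For $f\in\FF_p[x]$ with remainder $r$ modulo $x^e$, put $S(f)=f/x^e$ if $r=0$, and $S(f)=((x^e+1)f-r)/x^e$ otherwise. Let $\theta_0,\ldots,\theta_{e-1}$ be a basis of $\FF_q$ over $\FF_p$. Under the $\FF_p$-linear bijection $x^{ek+i}\mapsto\theta_ix^k$, one application of $S$ is one move of the walk. Hence the largest pre-period of $S$ in degree at most $n$ has order $n^2$ whenever $e\ge2$ and $p^e\ne4$. This applies for example to $\FF_2[x]$ with the modulus $x^3$.
\end{remark}

\section{Main result on odd prime fields and $\FF_4$}\label{remaining}
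The remaining fields have too few coordinates for the construction above. For them we prove the following weaker bound.

\begin{theorem}\label{main2}
Let $q\ge3$. Then for all sufficiently large $n$,
\[
\tau_q(n)\gg n^{1+\log_ph_p}.
\]
\end{theorem}

Since $h_p<p$, Theorem \ref{main1} allows us to assume that $q$ is an odd prime or $q=4$. We keep the notation $K,\alpha,\beta,a,b,W,G$ of Lemma \ref{plane}.

\begin{definition}
Two elements of $W$ are \emph{linked} if they have the same nonzero coefficient of $a$, or the same nonzero coefficient of $b$.

Let $M\ge K$ be a power of $p$. A \emph{patchwork of mesh $M$} consists of a sequence $c$, elements $w_i\in W$ for $i\in\ZZ$, and a set $\Sigma\subset M\ZZ$ of \emph{marks}, such that for every $i$:

$(a)$ $c=w_i$ on the block $[iM,(i+1)M)$;

$(b)$ $w_{i-1}$ and $w_i$ are linked;

$(c)$ $w_{i-1}=w_i$ unless $iM\in\Sigma$.

\noindent We say that $M$ \emph{forces $\nu$ marks} if, for every patchwork of mesh $M$ and every walk of it with $t_{M-1}<\infty$, the interval $(t_{-1},t_{M-1}]$ contains at least $\nu$ marks.
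\end{definition}

By $(b)$, all the $w_i$ are nonzero. The next lemma is the descent step. It removes the leading base $p$ digit of the row index.

\begin{lemma}\label{descent}
Let $M\ge K$ be a power of $p$, and let $c$ be a patchwork of mesh $pM$ with marks $\Sigma$. For $0\le d<p$, the sequence $\Delta^{dM}c$ is a patchwork of mesh $M$ with marks
\[
\Sigma_d=\{\sigma-rM : \sigma\in\Sigma,\ 0\le r\le d\}.
\]
\end{lemma}
\begin{proof}
Put $v_l=w_{\lfloor l/p\rfloor}$, so that $c=v_l$ on $[lM,(l+1)M)$. By (\ref{frob}) we have $\Delta^{dM}=(E^M-1)^d$. Hence on this block $\Delta^{dM}c$ agrees with
\[
w'_l=\sum_{r=0}^d(-1)^{d-r}\binom dr E^{rM}v_{l+r}\in W.
\]
The elements $w'_{l-1}$ and $w'_l$ involve only $v_{l-1},\ldots,v_{l+d}$. These are at most $p+1$ consecutive terms, so they come from at most two consecutive $w_i$. They therefore share a nonzero coefficient, say the coefficient $m$ of $a$. Then the coefficient of $a$ in both $w'_{l-1}$ and $w'_l$ is
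\[
m(\alpha^{M/K}-1)^d=m(\alpha-1)^{dM/K}\ne0.
\]
The case of $b$ is the same, so $w'_{l-1}$ and $w'_l$ are linked.

If $lM\notin\Sigma_d$, then none of $lM,\ldots,(l+d)M$ lies in $\Sigma$. Thus $v_{l-1}=\cdots=v_{l+d}$, and $w'_{l-1}=w'_l$.
\end{proof}

\begin{proposition}\label{recursion}
If $M$ forces $\nu$ marks, then $pM$ forces $\sum_{d=1}^{p}\lfloor \nu/d\rfloor$ marks.
\end{proposition}
\begin{proof}
Consider a patchwork $c$ of mesh $pM$ and a walk with $t_{pM-1}<\infty$. For $0\le d<p$ put
\[
I_d=(t_{dM-1},\,t_{(d+1)M-1}].
\]
In the rows $dM,\ldots,(d+1)M-1$ our walk is a walk of $\Delta^{dM}c$. By Lemma \ref{descent}, $I_d$ contains at least $\nu$ elements $\sigma-rM$ of $\Sigma_d$.

Each $\sigma\in\Sigma\cap I_d$ accounts for at most $d+1$ of them. Any other $\sigma$ that contributes lies to the right of $I_d$, within distance $dM<pM$ of its right endpoint. There is at most one such $\sigma$, and it accounts for at most $d$ elements. Therefore
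\[
(d+1)\,|\Sigma\cap I_d|+d\ge\nu,
\]
that is, $|\Sigma\cap I_d|\ge\lfloor\nu/(d+1)\rfloor$. The intervals $I_d$ partition $(t_{-1},t_{pM-1}]$, and we sum over $d$.
\end{proof}

This recursion produces growth as soon as $\nu\ge2$.

\begin{lemma}\label{seed}
Every sufficiently large power of $p$ forces $2$ marks.
\end{lemma}
\begin{proof}
Let $L$ be the least power of $p$ with $L\ge G$, and put $C=3L$. Let $M\ge(C+1)(C+2)G$ be a power of $p$. Consider a patchwork $c$ of mesh $M$ and a walk with $t_{M-1}<\infty$.

\medskip
\noindent\textbf{Step 1.} If $j\ge 0$ and $j+C\le M$, then $t_{j+C-1}>t_{j-1}$.

Otherwise the rows $j,\ldots,j+C-1$ all vanish at $t=t_{j-1}$. Let $j'$ be the multiple of $L$ in $[j,j+L)$. Then the rows $j',\ldots,j'+2L-1$ vanish at $t$. Since $E^r=(1+\Delta)^r$, row $j'$ vanishes on $[t,t+2L)$, and this interval contains a block $[lL,(l+1)L)$.

Apply Lemma \ref{descent} to the base $p$ digits of $j'$, from the highest one down. It shows that row $j'$ is a patchwork of mesh $L$. So on that block it agrees with a nonzero element of $W$. This element has period $G\le L$ and cannot vanish on the whole block, a contradiction.

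\medskip
\noindent\textbf{Step 2.} If $j\ge0$ and $j^*=(C+1)(j+G)\le M$, then $(t_{j-1},t_{j^*-1}]$ contains a mark.

Let $\sigma$ be the least mark greater than $t_{j-1}$, or $\infty$ if there is none. On $[t_{j-1},\sigma)$ the sequence $c$ agrees with a single nonzero $w\in W$. By Lemma \ref{plane} there is an $i\in[j,j+G)$ such that $\Delta^iw$ is zero-free. As $\Delta^ic(t_i)=0$, the interval $[t_i,t_i+i]$ is not contained in $[t_{j-1},\sigma)$. Hence $\sigma$ is finite and
\[
t_{j+G-1}\ge t_i\ge\sigma-i>\sigma-(j+G).
\]
Applying Step 1 a further $j+G$ times gives $t_{j^*-1}>\sigma$.

\medskip
Using Step 2 with $j=0$ and then with $j=(C+1)G$, we obtain marks in two disjoint subintervals of $(t_{-1},t_{M-1}]$.
\end{proof}

It remains to find a periodic patchwork in which the walk is not trapped in a row.

\begin{lemma}\label{closing}
Let $R\ge4q^2$ and $M\ge G$ be powers of $p$. There is an $RM$-periodic patchwork of mesh $M$, with $\Sigma=M\ZZ$, in which each of the rows $0,\ldots,M-1$ has a zero.
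\end{lemma}
\begin{proof}
Each nonzero element of $W$ is linked to itself. Any two nonzero elements are joined by a chain of at most three links. Indeed, write elements as pairs of coefficients, and suppose by symmetry that we start from $(m_1,m_2)$ with $m_1\ne0$. If $m_2'\ne0$, we reach $(m_1',m_2')$ through $(m_1,m_2')$. If $m_2'=0$, we reach it through $(m_1,1)$ and $(m_1',1)$.

Put $N=RM$. Since $R\ge4q^2$, we can choose $w_0,\ldots,w_R$, with consecutive terms linked, so that $w_R=E^{-N}w_0$ and every nonzero element of $W$ occurs twice in succession. Extend this list to all $i\in\ZZ$ by $w_{i+R}=E^{-N}w_i$. The operator $E^{-N}$ multiplies $a$ and $b$ by nonzero scalars, so it preserves links. We obtain an $N$-periodic patchwork $c$ with marks $M\ZZ$.

Let $j<M$. As $\dim W=2$, there is a nonzero $w\in W$ with $\Delta^jw(0)=0$. Then $\Delta^jw$ vanishes at every multiple of $G$. Choose $i$ with $w_i=w_{i+1}=w$. Row $j$ of $c$ agrees with $\Delta^jw$ on $[iM,(i+1)M)$, and this block contains a multiple of $G$.
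\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{seed}, fix a power $M_0\ge G$ of $p$ that forces $2$ marks. Put
\[
\nu_0=2,\qquad \nu_{k+1}=\sum_{d=1}^p\lfloor\nu_k/d\rfloor.
\]
By Proposition \ref{recursion}, $M=p^kM_0$ forces $\nu_k$ marks. We have $\nu_{k+1}\ge\nu_k+1$, so eventually $\nu_k>2p$. Since $h_p\ge3/2$, we also have
\[
\nu_{k+1}-2p\ \ge\ h_p\nu_k-3p\ \ge\ h_p(\nu_k-2p).
\]
It follows that $\nu_k\gg h_p^k\gg M^{\log_ph_p}$.

Fix $R$ as in Lemma \ref{closing}, and let $c$ be the patchwork of mesh $M$ given there. Then $c=c_f$ for a polynomial $f$ of degree less than $RM$. The walk of $c$ from $0$ has $t_{M-1}<\infty$, so $(0,t_{M-1}]$ contains at least $\nu_k$ multiples of $M$. Lemma \ref{dictionary} gives
\[
\tau(f)\ge t_{M-1}\ge\nu_kM\gg M^{1+\log_ph_p}.
\]
For large $n$, take the largest $k$ with $RM\le n$. Then $M>n/(pR)$, and the theorem follows.
\end{proof}

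\end{document}
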